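\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Convergence in diffusion problems with free boundaries]
{An Elementary Proof of Convergence in Nonlinear Diffusion Problems with Free Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Lou proved that every bounded positive solution of $u_t=u_{xx}+f(u)$ between two Stefan free boundaries approaches a constant or, up to a bounded shift, an evenly decreasing stationary solution. Their proof rests on zero number theory. We give a short proof of the full theorem which takes from parabolic theory only the maximum principle and interior estimates. Its main step is an explicit Lyapunov functional of Zelenyak type, which shows that $u_t$ is square integrable in time on each bounded interval.
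\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}+f(u), & g(t)<x<h(t),\ t>0,\\
u=0,\quad g'(t)=-\mu u_x, & x=g(t),\ t>0,\\
u=0,\quad h'(t)=-\mu u_x, & x=h(t),\ t>0,\\
-g(0)=h(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{array}
\right.
\end{equation}
Here $\mu,h_0>0$, and $u_0\in C^2([-h_0,h_0])$ is positive in $(-h_0,h_0)$ and zero at $\pm h_0$. On the nonlinearity we impose only that
\begin{equation}\label{f}
f:[0,\infty)\to\R \mbox{ is locally Lipschitz and } f(0)=0 .
\end{equation}
Solutions are classical: $g$ and $h$ are $C^1$, and $u\ge0$ is continuous for $t\ge 0$ and of class $C^{1,2}$ up to the free boundaries for $t>0$. The strong maximum principle and the Hopf lemma give $u>0$ between the boundaries and $g'<0<h'$ for $t>0$. We write
\[
g_\infty:=\lim_{t\to\infty}g(t),\quad h_\infty:=\lim_{t\to\infty}h(t),\quad
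I_\infty:=(g_\infty,h_\infty),\quad M(t):=\max u(t,\cdot).
\]

Du and Lin \cite{DuLin} proposed \eqref{p}, with logistic $f$, as a model for an invading species. Du and Lou \cite{DL} then treated general $f\in C^1$. Their study of spreading and vanishing is built on the following general convergence theorem \cite[Theorem 1.1]{DL}, which we state under the weaker assumption \eqref{f}.

\begin{thm}\label{thm:main}
Assume \eqref{f}, and let $(u,g,h)$ solve \eqref{p} for all $t>0$, with $u\le C$ for some constant $C$. Then one of the following holds as $t\to\infty$.
\begin{itemize}
\item[\rm(i)] $I_\infty$ is a finite interval and $M(t)\to0$.
\item[\rm(ii)] $I_\infty=\R$ and $u(t,\cdot)$ tends in $C^2_{\rm loc}(\R)$ to a nonnegative constant solution of
\begin{equation}\label{ellip}
V''+f(V)=0\quad\mbox{in }\R.
\end{equation}
\item[\rm(iii)] $I_\infty=\R$ and $u(t,\cdot)-V(\cdot+\gamma(t))\to0$ in $C^2_{\rm loc}(\R)$. Here $V$ is a positive even solution of \eqref{ellip} with $V'<0$ in $(0,\infty)$, and $\gamma:[0,\infty)\to[-h_0,h_0]$ is continuous.
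\end{itemize}
\end{thm}

The proof in \cite{DL} adapts the work of Du and Matano \cite{DM} on the Cauchy problem, and it depends on Angenent's theorem \cite{A} on the zeros of solutions of linear parabolic equations. It refers to \cite[Lemma 3.4]{DM} to show that the limiting entire orbits are stationary, and to \cite[Section 3.3]{DM} to show that they have a common height. It obtains $\gamma$ from the zero number of $u_x$. For case (i) it also needs estimates up to the free boundaries that are uniform in time. Du, Lou and Zhou \cite{DLZ}, taking the theorem as given, showed by further zero number arguments that $\gamma(t)$ has a limit. Later convergence theorems for related problems, such as those of \cite{CLZ, LZ}, also count zeros.

Our proof uses no zero number, no entire orbits and no uniform boundary estimates. Case (i) follows from one integration by parts, and the other two cases follow from the next estimate.

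\begin{prop}\label{prop:diss}
In the setting of Theorem \ref{thm:main}, suppose that $I_\infty=\R$. Then for each $R>0$ there is $T_R>0$ such that
\[
\int_{T_R}^\infty\!\int_{-R}^R u_t^2\,dx\,dt<\infty .
\]
\end{prop}

The usual energy does not give this bound, because it can tend to $-\infty$ when the solution spreads. Localized energies give decay of the dissipation in time average \cite{GS}, and energy methods give convergence in the Cauchy problem for special $f$ and symmetric decreasing data \cite{MZ}. We use instead the Lyapunov functionals $\int L(x,u,u_x)\,dx$ that Zelenyak \cite{Z} and Matano \cite{M} constructed on fixed bounded intervals; see \cite[Section 2]{FGR} for an exposition. In that construction $L_{pp}$ is a positive weight transported along the stationary equation. What we add is the choice of a \emph{compactly supported} weight, together with a formula for $L$ that makes the functional nonnegative and the total contribution of the moving boundaries finite.

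Section 2 contains two preliminary lemmas, which exclude half-infinite intervals and settle case (i). Proposition \ref{prop:diss} is proved in section 3, and Theorem \ref{thm:main} in section 4. Section 5 is an application: it recovers the classification in \cite{DL} for monostable, bistable and combustion nonlinearities, again without counting zeros. We do not reprove the sharp thresholds and spreading speeds of \cite{DL}, or the refinement in \cite{DLZ}.

\section{Some preliminary results}

From now on $(u,g,h)$ is as in Theorem \ref{thm:main}. Only the values of $f$ on $[0,C]$ matter, so we may assume that
\begin{equation}\label{ext}
f \mbox{ is Lipschitz on $\R$ with constant $K$, and $f=0$ outside $(0,C+1)$.}
\end{equation}
We put $F(v):=\int_0^v f(s)\,ds$.

Besides the maximum principle and the Hopf lemma, we use the interior $L^p$ and Schauder estimates (see \cite{L}) in the following form. If $I_\infty=\R$, then for each $R>0$ there is $T_R\ge1$ such that
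\begin{equation}\label{interior}
\begin{array}{c}
u,\ u_x,\ u_{xx},\ u_t \mbox{ are bounded and uniformly continuous}\\
\mbox{on } [T_R,\infty)\times[-R,R].
\end{array}
\end{equation}

The first lemma is the reflection argument of \cite[Lemma 2.8]{DL}, with its two parts carried out together.

\begin{lem}\label{lem:reflect}
For all $t>0$ we have $|g(t)+h(t)|\le2h_0$, and $u(t,\cdot)$ is nondecreasing on $[g(t),-h_0]$ and nonincreasing on $[h_0,h(t)]$. In particular, $I_\infty$ is a finite interval or $\R$.
\end{lem}

\begin{proof}
Fix $\lambda\in(h_0,h_\infty)$ and define $t_0$ by $h(t_0)=\lambda$. Then $g+h<2\lambda$ on $[0,t_0]$. Let $T>t_0$ be the first time at which $g+h=2\lambda$, with $T=\infty$ if there is none. The function
\[
w(t,x):=u(t,2\lambda-x)-u(t,x)
\]
is defined in $D:=\{t_0<t\le T,\ \lambda<x<h(t)\}$, where it solves $w_t=w_{xx}+c(t,x)w$ with $|c|\le K$. For $t_0<t<T$ it is zero at $x=\lambda$ and positive at $x=h(t)$. Hence $w>0$ in $D$. If $T<\infty$, then $w(T,h(T))=0$, and the Hopf lemma gives
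\[
0>\mu w_x(T,h(T))=g'(T)+h'(T),
\]
which contradicts the choice of $T$. So $g+h<2\lambda$ at all times, and $-2u_x(t,\lambda)=w_x(t,\lambda)\ge0$ for $t>t_0$. As $\lambda$ is arbitrary, this proves $g+h\le 2h_0$ and the monotonicity on $[h_0,h(t)]$. Replacing $x$ by $-x$ gives the other half.
\end{proof}

\begin{lem}\label{lem:finite}
If $I_\infty$ is a finite interval, then $M(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For any $k\in\R$, integration by parts and the free boundary conditions give
\begin{equation}\label{mass}
\frac{d}{dt}\int_{g(t)}^{h(t)}\Big(u+\frac1\mu\Big)e^{kx}\,dx
=\int_{g(t)}^{h(t)}\big(k^2u+f(u)\big)e^{kx}\,dx .
\end{equation}
Take $k^2=K+1$, so that $k^2u+f(u)\ge u$. The integral on the left is bounded in $t$, and $e^{kx}$ has a positive lower bound on $I_\infty$. Therefore $\int_0^\infty\|u(s,\cdot)\|_{L^1}\,ds<\infty$.

Comparison with the solution of $U_t=U_{xx}+KU$ on $\R$ whose value at time $s$ is $u(s,\cdot)$, extended by zero, shows that
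\[
M(t)\le \frac{e^{K(t-s)}}{\sqrt{4\pi(t-s)}}\,\|u(s,\cdot)\|_{L^1}\quad\mbox{for } t>s .
\]
Thus $M(t)\le e^{2K}\int_{t-2}^{t-1}\|u(s,\cdot)\|_{L^1}\,ds\to0$.
\end{proof}

\section{A Lyapunov functional and local dissipation}

Let $\Phi_x:\R^2\to\R^2$, $x\in\R$, be the flow of the stationary equation
\[
v'=q,\qquad q'=-f(v).
\]
It is globally defined by \eqref{ext}. Given a nonnegative $\rho_0\in C_c^\infty(\R^2)$ with integral $m$, we define
\begin{equation}\label{L}
\rho(x,v,q):=\rho_0\big(\Phi_{-x}(v,q)\big),\qquad
L(x,v,p):=\int_\R|p-q|\,\rho(x,v,q)\,dq,
\end{equation}
and
\[
N(t):=\int_{g(t)}^{h(t)}L(x,u,u_x)\,dx\ \ge0 .
\]
These integrals are finite, since the support of $\rho(x,\cdot,\cdot)$ stays bounded when $x$ does.

\begin{lem}\label{lem:lyap}
For every $T>1$,
\begin{equation}\label{key}
2\int_1^T\!\!\int_{g(t)}^{h(t)}\rho(x,u,u_x)\,\big(u_{xx}+f(u)\big)\,u_t\,dx\,dt\le N(1)+2m .
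\end{equation}
\end{lem}

\begin{proof}
The differential equation for $u$ is not used in this proof. We may therefore keep $u$ fixed and approximate $f$ uniformly by functions in $C_c^\infty((0,\infty))$. By Gronwall's inequality the flows converge, uniformly for bounded $x$, and so both sides of \eqref{key} converge. Hence we may assume that $f$ is smooth. Then $\rho$ and $L$ are smooth. Since $\rho$ is constant along the flow, which preserves area,
\begin{equation}\label{transport}
\rho_x+q\rho_v=f(v)\rho_q,\qquad \iint_{\R^2}\rho(x,v,q)\,dv\,dq=m .
\end{equation}

We differentiate $N$, integrate the term $L_pu_{xt}$ by parts, and use $u_t=-h'u_x$ at $x=h(t)$ and $u_t=-g'u_x$ at $x=g(t)$. This gives
\begin{equation}\label{N'}
\begin{aligned}
N'(t)={}&\int_{g}^{h}\big(L_v-L_{px}-u_xL_{pv}-u_{xx}L_{pp}\big)u_t\,dx\\
&+h'\,(L-u_xL_p)\big|_{x=h}-g'\,(L-u_xL_p)\big|_{x=g}.
\end{aligned}
\end{equation}
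(The formula does not contain $u_{xt}$, and it holds whenever $u\in C^{1,2}$ and $L,L_p\in C^1$. To see this, do the calculation for a mollification of $u$ on $[g+\varepsilon,h-\varepsilon]$, integrate in $t$, remove the mollification, and let $\varepsilon\to0$ before using the boundary relations.)

\smallskip
{\it Step 1. The interior term.}
From \eqref{L} we have $L_p=\int\sgn(p-q)\rho\,dq$ and $L_{pp}=2\rho(x,v,p)$. By \eqref{transport},
\begin{align*}
L_v-L_{px}-pL_{pv}&=-\int_\R\sgn(p-q)\,(\rho_x+q\rho_v)\,dq\\
&=-f(v)\int_\R\sgn(p-q)\,\rho_q\,dq=-2f(v)\rho(x,v,p).
\end{align*}
So the integrand in \eqref{N'} equals $-2\rho(x,u,u_x)(u_{xx}+f(u))u_t$.

\smallskip
{\it Step 2. The boundary terms.}
On the free boundaries $u=0$, and at $v=0$ we have
\[
|L-pL_p|=\Big|\int_\R\sgn(p-q)\,q\,\rho(x,0,q)\,dq\Big|
\le B(x):=\int_\R|q|\,\rho(x,0,q)\,dq .
\]
Since $g'\le0\le h'$, the boundary terms in \eqref{N'} add up to at most $\frac{d}{dt}\int_{g(t)}^{h(t)}B\,dx$. Their integral over $[1,T]$ is therefore at most $\int_\R B\,dx$. To bound this, set
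\[
A(x):=\iint_{\{v<0\}}\sgn(q)\,\rho(x,v,q)\,dv\,dq .
\]
For $v<0$ we have $f(v)=0$, so $\rho_x=-q\rho_v$ there, and integration in $v$ gives $A'=-B$. As $|A|\le m$, it follows that $\int_\R B\,dx\le2m$.

\smallskip
Integrating \eqref{N'} over $[1,T]$ and using $N(T)\ge0$, we obtain \eqref{key}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:diss}:}
By \eqref{interior}, the points $\Phi_{-x}(u(t,x),u_x(t,x))$ with $t\ge T_R$ and $|x|\le R$ form a bounded subset of $\R^2$. Choose $\rho_0$ equal to $1$ on this set. The integrand in \eqref{key} is $\rho\,u_t^2\ge 0$, and it equals $u_t^2$ for $t\ge T_R$ and $|x|\le R$. Now let $T\to\infty$. \hfill$\Box$

\begin{remark}\rm
The following interpretation explains the choice \eqref{L}, but plays no part in the proof. The number $N(t)$ counts the intersections of $u(t,\cdot)$ with a stationary solution $v$, averaged with the weight $\rho_0(v(0),v'(0))$. In the same way $\int B$ counts the zeros of $v$. A nontrivial $v$ has at most two zeros, because it is affine where it is negative. Averaged zero numbers were used as Lyapunov functions by Slijep\v{c}evi\'c \cite{S} in the study of invariant measures. There the monotonicity is deduced from zero number theory, whereas here it comes from differentiating an explicit integral.
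\end{remark}

\section{Convergence to stationary solutions}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
By Lemmas \ref{lem:reflect} and \ref{lem:finite} we may assume that $I_\infty=\R$. By \eqref{interior}, every sequence $t_n\to\infty$ has a subsequence along which $u(t_n,\cdot)$ converges in $C^2_{\rm loc}(\R)$. Let $\omega(u)$ be the set of all such limits. As in \cite{DM, DL}, we describe its elements by their heights. Let $V_\beta$ denote the solution of \eqref{ellip} with $V_\beta(0)=\beta$ and $V_\beta'(0)=0$. It is even, by uniqueness.

\smallskip\noindent
{\bf Claim 1:} Each $w\in\omega(u)$ has the form $V_\beta(\cdot+\alpha)$ with $\beta=\max w$ and $|\alpha|\le h_0$. Either $V_\beta$ is constant, or it is positive with $V_\beta'<0$ in $(0,\infty)$. Moreover,
\begin{equation}\label{crit}
F(\beta)=F(z)\quad\mbox{for some } z\in[0,\beta]\mbox{ with } f(z)=0 .
\end{equation}

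Proposition \ref{prop:diss} and the uniform continuity in \eqref{interior} imply that $u_t(t,\cdot)\to0$ locally uniformly. So $w$ is a nonnegative solution of \eqref{ellip}. By Lemma \ref{lem:reflect} it is nondecreasing for $x\le-h_0$ and nonincreasing for $x\ge h_0$. It therefore attains its maximum $\beta$ at some point $-\alpha\in[-h_0,h_0]$, and $w=V_\beta(\cdot+\alpha)$.

If $V_\beta'(a)=0$ for some $a>0$, then $V_\beta$ is symmetric about both $0$ and $a$, hence periodic. Being monotone for large $x$, it is constant. Otherwise $V_\beta'<0$ in $(0,\infty)$, and so $V_\beta>0$. In both cases $V_\beta$ has a limit $z\in[0,\beta]$ at infinity. The identities $V_\beta''=-f(V_\beta)$ and $\frac12(V_\beta')^2=F(\beta)-F(V_\beta)$ show that $V_\beta''$ and $V_\beta'$ have limits too. These limits are zero because $V_\beta$ is bounded, and \eqref{crit} follows.

\smallskip\noindent
{\bf Claim 2:} $M(t)$ has a limit as $t\to\infty$.

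By Lemma \ref{lem:reflect}, $M(t)=\max_{[-h_0,h_0]}u(t,\cdot)$. Thus $M$ is continuous, its limit points form an interval $J$, and each $\beta\in J$ is the maximum of some $w\in\omega(u)$. By \eqref{crit}, the interval $F(J)$ consists of critical values of $F$, so it is a single point by Sard's lemma. (Indeed, for every $\varepsilon>0$ it lies in the image under $F$ of the open set $\{|f|<\varepsilon\}\cap(-1,C+1)$, and this image has measure at most $(C+2)\varepsilon$.)

Suppose that $J$ has an interior point $b$. Then $f(b)=0$, since $F$ is constant on $J$. Also $M(t_0)<b$ for some $t_0$. Comparison with the constant solution $b$ gives $M(t)\le b$ for all $t\ge t_0$, contrary to $b<\max J$. Hence $J$ is a single point.

\smallskip\noindent
{\bf Claim 3:} Either (ii) or (iii) holds, with $V:=V_\beta$ and $\beta:=\lim_{t\to\infty} M(t)$.

By Claims 1 and 2, $\omega(u)\subset\{V(\cdot+\alpha):|\alpha|\le h_0\}$. If $V$ is constant, this is (ii). Otherwise $V$ maps $[0,2h_0]$ homeomorphically onto $[V(2h_0),\beta]$. Let $P$ be the nearest point projection of $\R$ onto the latter interval. The equation
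\[
V(h_0+\gamma(t))=P\big(u(t,h_0)\big)
\]
defines a continuous function $\gamma:[0,\infty)\to[-h_0,h_0]$. Suppose that $t_n\to\infty$ and $u(t_n,\cdot)\to V(\cdot+\alpha)$ with $|\alpha|\le h_0$. Evaluation at $x=h_0$ shows that $\gamma(t_n)\to\alpha$, and so
\[
u(t_n,\cdot)-V(\cdot+\gamma(t_n))\to0\quad\mbox{in } C^2_{\rm loc}(\R).
\]
Every sequence tending to infinity has a subsequence of this kind, so (iii) holds. \hfill$\Box$

\section{Classification for three types of nonlinearities}

Let $f\in C^1$ satisfy $f(0)=f(1)=0$ and $f<0$ in $(1,\infty)$. The three classes below contain the monostable, bistable and combustion classes of \cite{DL}; in the last two, $\theta\in(0,1)$.
\begin{itemize}
\item[(f$_M$)] $f>0$ in $(0,1)$ and $f'(0)>0$.
\item[(f$_B$)] $f<0$ in $(0,\theta)$, $f>0$ in $(\theta,1)$ and $F(1)>0$.
\item[(f$_C$)] $f=0$ in $[0,\theta]$ and $f>0$ in $(\theta,1)$.
\end{itemize}
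In case (f$_B$), let $\bar\theta$ be the zero of $F$ in $(\theta,1)$. Then $V_{\bar\theta}$ is the even positive solution of \eqref{ellip} that decays to zero at infinity.

\begin{cor}
For such $f$, every solution of \eqref{p} defined for all $t>0$ behaves in one of the following ways.
\begin{itemize}
\item[\rm(a)] {\rm Spreading:} $I_\infty=\R$ and $u\to1$ locally uniformly.
\item[\rm(b)] {\rm Vanishing:} $I_\infty$ is finite and $M(t)\to0$. In case {\rm(f$_M$)} its length is at most $\pi/\sqrt{f'(0)}$.
\item[\rm(c)] {\rm Transition:} either $f$ is of type {\rm(f$_B$)} and Theorem \ref{thm:main}\,{\rm(iii)} holds with $V=V_{\bar\theta}$, or $f$ is of type {\rm(f$_C$)} and Theorem \ref{thm:main}\,{\rm(ii)} holds with the constant $\theta$.
\end{itemize}
\end{cor}

\begin{proof}
Comparison with solutions of $\eta'=f(\eta)$ shows that $u$ is bounded and $\limsup M(t)\le1$. So Theorem \ref{thm:main} applies, with $C\ge1$. When $I_\infty=\R$, the limit $\beta\le1$ of $M(t)$ satisfies \eqref{crit}, and we only have to identify it.

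In case (f$_M$), suppose that $I_\infty$ contains an interval $[a,a+\ell]$ with $\ell>\pi/\sqrt{f'(0)}$. For small $\varepsilon>0$, the function $\varepsilon\sin(\pi(x-a)/\ell)$ is a stationary lower solution on this interval, so $M(t)\not\to0$. This gives the length bound in (b). It also gives $\beta>0$ when $I_\infty=\R$, and then \eqref{crit} forces $\beta=1$.

In cases (f$_B$) and (f$_C$), let $I_\infty=\R$. If $\beta<\theta$, then $f(u)\le0$ for large $t$, and \eqref{mass} with $k=0$ bounds $h-g$, which is impossible. So $\beta\ge\theta$, and \eqref{crit} leaves $\beta\in\{\theta,1\}$ in case (f$_C$) and $\beta\in\{\theta,\bar\theta,1\}$ in case (f$_B$).

It remains to exclude $\beta=\theta$ in case (f$_B$). Formula \eqref{N'} with $L=\frac12p^2-F(v)$ shows that the classical energy $E(t)=\int_g^h(\frac12u_x^2-F(u))\,dx$ is nonincreasing. If $\beta=\theta$, then $-F(u)\ge0$ for large $t$, and $-F(u)\to-F(\theta)>0$ locally uniformly in $\R$. Hence $E(t)\to\infty$, a contradiction.
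\end{proof}

The mass and energy identities used in this proof are standard for Stefan problems with a reaction term; see for instance \cite{GST}.

\end{document}
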